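\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{letthm}{Theorem}
\renewcommand{\theletthm}{\Alph{letthm}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\Y}{\mathscr Y}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\cen}{\mathrm c}
\newcommand{\imp}{\texorpdfstring{$\,\Rightarrow\,$}{ implies }}
\DeclareMathOperator{\NL}{NL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\title[Self-similar surface singularities]{Self-similar surface singularities are sandwiched: a short proof}
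\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fantini, Favre and Ruggiero showed that sandwiched surface singularities can be recognized by the self-similarity of their non-archimedean links, of their weighted dual graphs, or of their complete local rings. We give a short proof of their theorem over any algebraically closed field. It rests on a strict inequality for the intersection form, a change of variable in the formal neighborhood of a curve, and a limit formula for semivaluations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a normal algebraic surface over an algebraically closed field $k$ of any characteristic, let $0\in X$ be a closed point, and let $(R,\m)$ be the completed local ring of $X$ at $0$. The semivaluations $v$ on $R$ with $v(\m)=1$ form a compact space $\NL(X,0)$, the \emph{non-archimedean link} of $(X,0)$. At a smooth point this is the valuative tree of Favre and Jonsson \cite{FJ04}. In general it carries a sheaf of analytic functions coming from Berkovich's theory \cite{Ber90}, studied by Fantini \cite{Fan18} after work of Thuillier \cite{Thu07}. Its points of type~1 correspond to formal branches through $0$, and its points of type~2 to exceptional divisors. By a \emph{punctured link} of $(X,0)$ we mean the complement in $\NL(X,0)$ of a finite set of points of type~1.

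The singularity $(X,0)$ is \emph{sandwiched} if $R\cong\widehat{\cO_{Z,z}}$ for a point $z$ of a normal surface $Z$ that has a proper birational morphism to a smooth surface. This class goes back to Spivakovsky's work on Nash transformations \cite{Spi90}. Fantini, Favre and Ruggiero characterized it in five ways.

\begin{letthm}[{\cite[Theorem A]{FFR20}}]\label{main}
For a normal surface singularity $(X,0)$, the following six conditions are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The singularity is sandwiched.
\item For some punctured link $L$ of $(X,0)$, the open subspaces isomorphic to $L$ provide a neighborhood basis at each point of $\NL(X,0)$ not of type~2.
\item Some punctured link of $(X,0)$ is isomorphic to an open subspace of $\NL(\A^2_k,0)$.
\item For some punctured link $L$ of $(X,0)$, each nonempty open subset of $\NL(X,0)$ contains an open subspace isomorphic to $L$.
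\item Some good resolution of $(X,0)$ has a self-similar weighted dual graph.
\item The singularity has a \emph{Kato datum}: there are a proper birational morphism of algebraic surfaces $X'\to X$, not an isomorphism over $0$, and a point $p\in X'$ over $0$ with $\widehat{\cO_{X',p}}\cong R$.
\end{enumerate}
\end{letthm}

Our purpose is to give a simpler proof of the whole of this theorem. The difficulty lies in returning to (i). In \cite{FFR20} every return passes through (v). Self-similar links are shown to have self-similar graphs by means of the tree structure of discs and annuli, contractions in algebraic spaces, and an analytic criterion for good resolutions (\S\S2, 3, 6). Self-similar graphs are then analyzed through a calculus of compatible modifications (\S5). Finally, pieces of Hirzebruch surfaces are plumbed onto the resolution, using the rigidity of formal neighborhoods of negative rational curves (\S7). Over $\mathbb C$, Ruggiero \cite{Rug25} has given another proof of (vi)\imp(i), based on Kato surfaces and on the valuative dynamics of \cite{GR21}.

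We use none of these tools. Three observations take their place.

First, $\NL(X,0)$ has an explicit description near the type~1 point given by a prime $\p$: after rescaling, nearby semivaluations tend to $\ord_\p$. This determines the boundary of an embedded punctured link, and (iii)\imp(i) follows by connectedness, with no reference to graphs (Section~\ref{sec:embed}).

Second, for a component $E$ of a connected negative definite curve $D$, consider the minimum of $-G^2$ over the real divisors $G$ on $D$ with coefficient $1$ along $E$. This number strictly increases when we blow up and then discard a component. In a self-similar tower it can take only finitely many values, so every component is eventually discarded. This proves (vi)\imp(i) and also replaces the combinatorics of self-similar graphs (Section~\ref{sec:tower}).

Third, the self-intersection of a curve in its formal neighborhood can be raised by one through the substitution $u'=uv$ in a single affine chart. This replaces plumbing, and completes the proof of (v)\imp(i) (Section~\ref{sec:graphs}).

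\medskip
\begin{center}$\diamond$\end{center}
\medskip

Several ideas are borrowed. Lemmas~\ref{lem:basis} and~\ref{lem:functions} and the constructions of Section~\ref{sec:forward} are essentially those of \cite{FFR20}, arranged so that one punctured link in (ii) serves for all points and all neighborhoods. The same paper iterates a self-similarity, compares minimal resolutions along a Kato datum, and recovers $R$ from the bounded functions on an open set whose boundary has been analyzed. That holomorphic germs send contracted curves to divisorial valuations is \cite[Proposition~2.7]{FJ07}, and \cite[Theorem~A]{Rug25} is a complex analytic relative of Section~\ref{sec:embed}. The inverse of the minimum considered above is, up to normalization, the skewness of \cite{FJ04,GR21}.

No result of \cite{FFR20} or \cite{Rug25} is used in the proofs. We rely on classical surface theory, on Grothendieck's algebraization theorem, and on three foundational properties of links, all stated below. The results of \cite{FFR20} on archimedean links are not discussed.

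\section{Preliminaries on surfaces}\label{sec:surfaces}

All morphisms are over $k$, and curves are reduced and nonempty. We shrink $X$ so that $X\setminus\{0\}$ is smooth. The point $0$ itself may be smooth.

\subsection{Resolutions and contractions}
A \emph{model} $(Y,D)$ of $(X,0)$ is a normal surface $Y$ with a proper morphism $Y\to X$ that is an isomorphism over $X\setminus\{0\}$, together with the reduced fiber $D$ over $0$. It is a \emph{resolution} if $Y$ is smooth and $D$ is a curve, and a \emph{good resolution} if moreover $D$ has simple normal crossings. We write $\widehat{Y/D}$ for the formal completion of a surface $Y$ along a closed subset $D$, and $\cO(Y,D)$ for its ring of global functions.

The following facts are classical; see \cite{Lip69,Lip78}.

\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} Good resolutions exist. One can choose them to make finitely many given $\m$-primary ideals invertible, and to give normal crossings to the total transform of a given formal curve. If $0$ is singular, all resolutions factor through a minimal one. A proper birational morphism of smooth surfaces is a composition of point blowups. For any resolution $(Y,D)$, the curve $D$ is connected, its intersection matrix is negative definite, some effective divisor $G$ with support $D$ has $G\cdot E<0$ for all components $E$ of $D$, and $\cO(Y,D)=R$.

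\item\label{S2} Blowing up commutes with completion. Hence an isomorphism $\widehat{Y/D}\cong\widehat{Y'/D'}$, where $D$ is a point or a curve, \emph{transports} a sequence of point blowups over $D$ to one over $D'$, and the completions along corresponding curves are isomorphic. Likewise, since resolutions are blowups of $\m$-primary ideals, an isomorphism $R\cong\widehat{\cO_{Z,z}}$ matches the resolutions of $(X,0)$ with those of $(Z,z)$, preserving minimality and the completions along the exceptional curves.

\item\label{S3} Let $S\to S_0$ be a composition of point blowups of a smooth surface, and choose any set of its exceptional curves. There is a factorization into proper birational morphisms $S\to Z\to S_0$, with $Z$ a normal algebraic surface, such that $S\to Z$ contracts exactly the chosen curves (\cite[Theorem~2.3]{Art62}, \cite[Theorem~27.1]{Lip69}).
\end{enumerate}

\subsection{Dual graphs}
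Let $D$ be a projective curve with simple normal crossings on a smooth surface. Its \emph{weighted dual graph} $\Gamma(D)$ has a vertex for each component $E$, labeled by the genus of $E$ and by the \emph{weight} $-E^2$, and an edge for each node of $D$.

A \emph{simple modification} of such a graph creates a vertex of genus $0$ and weight $1$, which is either attached to one old vertex or inserted in one edge, and adds $1$ to the weights of its neighbors. These two operations describe the preimage of $D$ under the blowup of a smooth point and of a node of $D$. A \emph{modification} is the result of finitely many simple ones. A connected graph is \emph{regular} if it is a modification of a single vertex of genus $0$ and weight $1$. Regular graphs are trees, and they are exactly the graphs of the resolutions of $(\A^2_k,0)$. A connected graph is \emph{self-similar} if it is isomorphic, with its labels, to a subgraph of a nontrivial modification of itself.

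\begin{rmk}
The graphs of \cite{FFR20} have no multiple edges, which presupposes that two components of a good resolution meet at most once. Our proof covers both conventions: we allow multiple edges when assuming (v), and we produce a tree when proving it.
\end{rmk}

\section{Preliminaries on links}\label{sec:links}

\subsection{Definitions}
The points of $\NL(X,0)$ are the semivaluations $v\colon R\to[0,\infty]$ that vanish on $k^\times$ and satisfy $0<v(\m)<\infty$, taken up to scaling. We normalize them by $v(\m)=1$. The topology is that of pointwise convergence, and it is compact Hausdorff by Tychonoff's theorem.

Equivalently, $\NL(X,0)$ is the quotient by scaling of the set of points centered at $0$ in the Berkovich space $(X\setminus\{0\})^{\mathrm{an}}$ over the trivially valued field $k$. By pushforward it inherits the sheaf $\cO$ of analytic functions and the subsheaf $\cO^\circ$ of those with $|f|\le1$. An \emph{isomorphism} between open subspaces of links is an isomorphism of ringed spaces that respects $\cO^\circ$.

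A point $v$ is of \emph{type~1} if its kernel $v^{-1}(\infty)$ is nonzero. Taking kernels gives a bijection between these points and the height one primes $\p$ of $R$, because the normalization of $R/\p$ is a power series ring $k[[s]]$. In particular $V(f)=\{v: v(f)=\infty\}$ is finite for $f\ne0$. A point is of \emph{type~2} if its residue field is larger than $k$. By a theorem of Zariski, this means that it is proportional to $\ord_E$ for an exceptional component $E$ of some resolution.

We use the following foundational properties.

\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} The space $\NL(X,0)$ with its two sheaves depends only on $R$, and $\cO^\circ(\NL(X,0))=R$ \cite[Corollary~4.14]{Fan18}.

\item\label{L2} On a model $(Y,D)$, every $v$ has a center $\cen_Y(v)\in D$. It is a closed point unless $v$ is proportional to $\ord_E$ for a curve $E\subset D$. For a closed point $q\in D$, the fiber $\cen_Y^{-1}(q)$ is open, and $R\to\widehat{\cO_{Y,q}}$ identifies it with the punctured link of $(Y,q)$ obtained by removing the branches of $D$. (Both are quotients of the same open subset of $(Y\setminus D)^{\mathrm{an}}=(X\setminus\{0\})^{\mathrm{an}}$; see \cite[Proposition~1.11]{Thu07} and \cite[\S2]{Fan18}.)

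\item\label{L3} If $x,y$ are coordinates on $\A^2_k$, then $\NL(\A^2_k,0)\setminus V(x)$, with its two sheaves, is the open unit disc over $k((x))$ with coordinate $y$ \cite[\S4]{Fan18}.
\end{enumerate}

\subsection{Three lemmas}

\begin{lem}\label{lem:discrete}
A point is of type~1 if and only if its value group is discrete and its residue field is $k$. Hence every point with discrete value group is of type~1 or~2, and the identification in \ref{L2} respects these two types.
\end{lem}

\begin{proof}
We saw that a point of type~1 is induced by a map $R\to k[[s]]$. Conversely, if $v$ is discrete with residue field $k$, its completed valuation ring is $k[[s]]$. The local homomorphism $R\to k[[s]]$ is nonzero on $\m$, hence finite by completeness. Since $\dim R=2$, it is not injective.
\end{proof}

\begin{lem}\label{lem:basis}
The points not of type~2 are dense in $\NL(X,0)$. If $v$ is such a point, the sets $\cen_Y^{-1}(\cen_Y(v))$, for $Y$ a good resolution, form a neighborhood basis at $v$.
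\end{lem}

\begin{proof}
In local coordinates with $E=\{x=0\}$, the valuation $\ord_E$ is the limit of the monomial valuations of weights $(1,\eps)$, as $\eps>0$ tends to $0$ through irrational values. This gives density.

The topology is generated by the conditions $w(f)<a/b$ and $w(f)>a/b$, with $f\in R$ and $a,b$ positive integers. Given finitely many of them, choose $Y$ on which $\m$ and all the ideals $(f^b)+\m^a$ become invertible. Let $g$ generate $\m^a$ at the closed point $q=\cen_Y(v)$. One of $f^b$ and $g$ divides the other in $\widehat{\cO_{Y,q}}$. On $\cen_Y^{-1}(q)$ the quotient has value everywhere zero if it is a unit, and everywhere positive otherwise. So the sign of $bw(f)-a=w(f^b)-w(g)$ is constant on $\cen_Y^{-1}(q)$.
\end{proof}

\begin{lem}\label{lem:functions}
Every punctured link $L=\NL(X,0)\setminus T$ satisfies $\cO^\circ(L)=R$. In particular $L$ is connected.
\end{lem}

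\begin{proof}
Choose a good resolution $(Y,D)$ on which the branches in $T$ meet $D$ transversally at distinct smooth points. By \ref{L2} and \ref{L3}, each $t\in T$ is the origin of an open unit disc that contains no other point of $T$. A section of $\cO^\circ$ on the punctured disc is a series $\sum_{n\in\mathbb Z}a_ny^n$ with $|a_n|\rho^n\le1$ for all $0<\rho<1$. Thus $a_n=0$ for $n<0$, and the section extends uniquely across $t$. Now apply \ref{L1}. Connectedness follows because $R$ has no nontrivial idempotent.
\end{proof}

\section{Sandwiched singularities are self-similar}\label{sec:forward}

In this section we deduce all the other conditions of Theorem~\ref{main} from (i), and we prove (ii)\imp(iv)\imp(iii).

\subsection{Sandwiched pairs}

\begin{defi}
A \emph{sandwiched pair} $(S,C)$ is a connected curve $C$ on a smooth surface $S$ that is sent to a point by some composition of point blowups $S\to S_0$, with $S_0$ smooth. It is \emph{standard} if $S_0=\A^2_k$, all centers lie over the origin, and $C$ contains the strict transform of the first exceptional curve.
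\end{defi}

\begin{lem}\label{lem:pairs}
The singularity $(X,0)$ is sandwiched if and only if $R\cong\cO(S,C)$ for some sandwiched pair. Any sandwiched pair can be replaced by a standard one without changing $\widehat{S/C}$.
\end{lem}

\begin{proof}
Given a sandwiched pair, contract $C$ to a point $z\in Z$ by \ref{S3}; then $\cO(S,C)=\widehat{\cO_{Z,z}}$. Conversely, given $(Z,z)$ over a smooth surface, take a desingularization $S\to Z$ whose fiber $C$ over $z$ is a curve.

For the last assertion, write $S=S_N\to\dots\to S_0$ as a sequence of point blowups, and let $j$ be the largest index for which the image of $C$ in $S_j$ is a point $s$. Then $S_{j+1}\to S_j$ is the blowup of $s$, and $C$ maps onto its exceptional curve. Transport the blowups over $s$ to $(\A^2_k,0)$.
\end{proof}

\subsection{The implications (i)\imp(v) and (i)\imp(vi)}\label{ssec:forward}
Write $R\cong\cO(S,C)$ with $(S,C)$ standard. By \ref{S3} and \ref{S2}, $(X,0)$ has a resolution $(Y,D)$ with $\widehat{Y/D}\cong\widehat{S/C}$. It is good, and $\Gamma(D)$ is a tree. Transport $S\to\A^2_k$ to a closed point $q\in D$. We obtain a morphism $\pi\colon Y'\to Y$ and a curve $C'\subset\pi^{-1}(q)$ with $\widehat{Y'/C'}\cong\widehat{Y/D}$.

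The graph of $\pi^{-1}(D)$ is a nontrivial modification of $\Gamma(D)$ and contains $\Gamma(C')\cong\Gamma(D)$, which gives (v). Contracting $C'$ to a point $p$ by \ref{S3} gives morphisms $X'\to Y\to X$ with $\widehat{\cO_{X',p}}\cong R$, which is (vi). \qed

\subsection{The implication (i)\imp(ii)}
Take $(S,C)$ as above and contract $C$ to a point $z$ of a model $Z$ of $(\A^2_k,0)$. Let $S_1$ be the blowup of the origin. The morphism $S\to S_1$ is an isomorphism outside a finite subset $F$ of the exceptional line. As the pair is standard, $\cen_Z^{-1}(z)$ contains every $w$ with $\cen_{S_1}(w)\notin F$. Choose linear coordinates $x,y$ whose axes have directions outside $F$, and put
\[
\Omega=\NL(\A^2_k,0)\setminus V(xy),\qquad U=\Omega\cap\cen_Z^{-1}(z).
\]
By \ref{L1} and \ref{L2}, $U$ is isomorphic to a punctured link $L$ of $(X,0)$, which is now fixed.

The automorphisms $(x,y)\mapsto(x,\lambda y)$, $\lambda\in k^\times$, preserve $\Omega$. Each point of $F$ has an infinite orbit under them, so it can be moved out of $F$. Hence the translates of $U$ cover $\Omega$.

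Let $q$ be a closed point of the exceptional curve of a good resolution $Y$ of $(X,0)$. By \ref{L2}, $\cen_Y^{-1}(q)$ is isomorphic either to $\Omega$ or to $\NL(\A^2_k,0)\setminus V(x)$. The latter is the union of two copies of $\Omega$, namely the complements of $V(xy)$ and of $V(x(x+y))$. So $\cen_Y^{-1}(q)$ is covered by open copies of $L$, and Lemma~\ref{lem:basis} gives (ii). \qed

\subsection{The implications (ii)\imp(iv)\imp(iii)}
The first holds because the points not of type~2 are dense. For the second, apply (iv) to the fiber $\cen_Y^{-1}(q)$ over a closed point of a resolution. This fiber is isomorphic to an open subspace of $\NL(\A^2_k,0)$. \qed

\section{Links that embed in the link of the plane}\label{sec:embed}

Here we prove (iii)\imp(i). Fix a punctured link $L=\NL(X,0)\setminus T$ and an isomorphism $\varphi\colon L\to U$ onto an open subspace of $\NL(\A^2_k,0)$.

\subsection{The boundary of the image}

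\begin{prop}\label{prop:boundary}
The set $\partial U=\overline U\setminus U$ is finite, and its points are of type~1 or~2.
\end{prop}

\begin{proof}
Let $\n$ be the maximal ideal of $k[[x,y]]$. By Lemma~\ref{lem:functions}, $\varphi$ induces a homomorphism
\[
h\colon k[[x,y]]\longrightarrow\cO^\circ(U)\cong\cO^\circ(L)=R.
\]

We first check that $\varphi(v)$ is proportional to $v\circ h$ for $v\in L$. A point $v$ of a link defines, up to scaling, a nontrivial real valuation on the residue field of the local ring $\cO_v$. A germ $g\in\cO_v$ has $v(g)>0$ if and only if for every $f\in\cO_v$ there is $n\ge1$ with $g^nf\in\cO_v^\circ$. Indeed, if $v(g)>0$ then $|g^nf|<1$ near $v$ for large $n$, and for the converse one takes $v(f)<0$. This criterion is preserved by $\varphi$, and two real valuations that are positive on the same elements are proportional. The assertion follows. In particular $h(\n)$ is nonzero and contained in $\m$.

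Now let $w\in\partial U$ be the limit of a net $\varphi(v_i)$. By compactness we may assume that $v_i$ converges to some $t\in\NL(X,0)$. Since $w\notin U$, we have $t\in T$. Let $\p$ be the kernel of $t$. If $h(\n)\not\subset\p$, then $0<t(h(\n))<\infty$, so $w$ is proportional to $t\circ h$.

Suppose instead that $h(\n)\subset\p$, and let $\varpi\in R$ be a uniformizer of $R_\p$. Then $v_i(\varpi)\to\infty$, and $v_i(\varpi)$ is eventually finite because $V(\varpi)$ is finite and $v_i\ne t$. Every nonzero $g\in R$ satisfies a relation $ag=b\varpi^{\ord_\p(g)}$ with $a,b\in R\setminus\p$. As $v_i(a)$ and $v_i(b)$ have finite limits,
\[
\frac{v_i(g)}{v_i(\varpi)}\longrightarrow\ord_\p(g).
\]
Since $0<\ord_\p(h(\n))<\infty$, the point $w$ is proportional to $\ord_\p\circ\, h$.

In both cases $w$ is determined by $t\in T$ and has discrete value group. We conclude by Lemma~\ref{lem:discrete}.
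\end{proof}

\subsection{The implication (iii)\imp(i)}
By \ref{S3} there is a model $Z$ of $(\A^2_k,0)$ whose exceptional curves correspond exactly to the type~2 points of $\partial U$; if there are none, $Z=\A^2_k$. Every point of $U$ then has a closed center on $Z$. The fibers of $\cen_Z$ over closed points are open and disjoint, and $U$ is connected, so $U\subset\cen_Z^{-1}(z)$ for a single point $z$.

By \ref{L2} and Proposition~\ref{prop:boundary}, $\cen_Z^{-1}(z)\setminus\partial U$ is a punctured link of $(Z,z)$. It is therefore connected. Since $U$ is nonempty, open and closed in it, the two are equal. Lemma~\ref{lem:functions}, applied to both singularities, gives
\[
R\cong\cO^\circ(U)\cong\widehat{\cO_{Z,z}}.
\]
Thus $(X,0)$ is sandwiched. \qed

\section{Towers of curves and Kato data}\label{sec:tower}

Both remaining implications rest on the next proposition, in which the curves need not have normal crossings.

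\subsection{Towers with constant intersection matrix}

\begin{prop}\label{prop:tower}
For $0\le n\le r$, let $D_n$ be a connected projective curve on a smooth surface $Y_n$. Suppose that all the $D_n$ have $r$ components and the same negative definite intersection matrix. For $n<r$, let $\pi_n\colon Y_{n+1}\to Y_n$ be a composition of point blowups such that
\[
D_{n+1}\subsetneq\pi_n^{-1}(D_n).
\]
Then $D_r$ is sent to a point of $Y_0$, so that $(Y_r,D_r)$ is a sandwiched pair.
\end{prop}

\begin{proof}
For a component $E$ of $D_n$, set
\[
\mu_n(E)=\min\{-G^2 : G\text{ a real divisor supported on }D_n,\ \ord_E G=1\}.
\]
The minimum exists by negative definiteness. It depends only on the matrix and on the index of $E$, so the functions $\mu_0,\dots,\mu_r$ take at most $r$ values in all. We claim that if the strict transform $E'$ of $E$ lies in $D_{n+1}$, then
\begin{equation}\label{eq:mu}
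\mu_n(E)<\mu_{n+1}(E').
\end{equation}

Let $G$ realize $\mu_{n+1}(E')$. Replacing its coefficients by their absolute values does not decrease $G^2$, so we may assume $G\ge0$. The curve $\pi_n^{-1}(D_n)$ is connected and strictly contains the support of $G$. Hence it has a component $F$ outside this support with $G\cdot F>0$. For small $\eps>0$, the divisor $G'=G+\eps F$ then satisfies $G'^2>G^2$. Its pushforward $H=\pi_{n*}G'$ is supported on $D_n$ and has coefficient $1$ along $E$. Writing $G'=\pi_n^*H+N$ with $N$ exceptional, we get $G'^2=H^2+N^2\le H^2$. So $\mu_n(E)\le-H^2<-G^2$, which is \eqref{eq:mu}.

If some component of $D_r$ were mapped onto a curve of $Y_0$, its images in $D_0,\dots,D_r$ would give $r+1$ distinct values by \eqref{eq:mu}. Hence every component is contracted, and the connected curve $D_r$ is sent to a point.
\end{proof}

\subsection{The implication (vi)\imp(i)}\label{ssec:kato}
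A smooth point is sandwiched, so assume that $0$ is singular, and let $(Y_0,D_0)$ be its minimal resolution. Let $X'\to X$ and $p$ be a Kato datum. The surface $X'$ is normal at $p$. After normalizing $X'$ and shrinking $X$, we may therefore assume that $X'$ is a model of $(X,0)$. Its fiber over $0$ is a curve by Zariski's main theorem.

Let $Y_1\to X'$ be the minimal desingularization, and let $D_1$ be its fiber over $p$. By \ref{S2}, $\widehat{Y_1/D_1}\cong\widehat{Y_0/D_0}$. The resolution $Y_1\to X$ factors through a composition of point blowups $\pi_0\colon Y_1\to Y_0$. We have $D_1\subsetneq\pi_0^{-1}(D_0)$, because the right-hand side also contains the strict transform of the exceptional curve of $X'$.

Whenever $\widehat{Y_n/D_n}\cong\widehat{Y_0/D_0}$, we can transport $\pi_0$ and $D_1$ to $Y_n$. This gives $\pi_n\colon Y_{n+1}\to Y_n$ and $D_{n+1}\subsetneq\pi_n^{-1}(D_n)$, again with $\widehat{Y_{n+1}/D_{n+1}}\cong\widehat{Y_0/D_0}$. If $r$ is the number of components of $D_0$, Proposition~\ref{prop:tower} shows that $(Y_r,D_r)$ is a sandwiched pair. Since $\cO(Y_r,D_r)\cong R$, Lemma~\ref{lem:pairs} gives (i). \qed

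\section{End of the proof: dual graphs}\label{sec:graphs}

Under condition (v), the tower will only produce a sandwiched pair with the right graph. We therefore need the following theorem, due to Spivakovsky \cite{Spi90} over $\mathbb C$ and extended to all characteristics in \cite[\S7]{FFR20}. We prove it without plumbing.

\begin{thm}\label{thm:graph}
Let $(Y,D)$ be a good resolution of $(X,0)$. If $\Gamma(D)\cong\Gamma(C)$ for some sandwiched pair $(S,C)$, then $(X,0)$ is sandwiched.
\end{thm}

\subsection{Lowering a weight}
By a \emph{formal surface} we mean a regular two-dimensional noetherian formal $k$-scheme whose reduction is a connected projective curve $D$ with simple normal crossings. Intersection numbers $E\cdot F=\deg\cO(F)|_E$ of components of $D$ make sense on it, and so does the weighted dual graph.

\begin{lem}\label{lem:lower}
Let $\Y$ be a formal surface with reduction $D$, and let $q$ be a smooth point of $D$, lying on the component $E$. There is a formal surface $\Y'$ with reduction $D$ from which $\Y$ is obtained by blowing up $q$ and completing along the strict transform of $D$. In particular, the graph of $\Y'$ is that of $\Y$ with the weight of $E$ lowered by one.
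\end{lem}

\begin{proof}
Choose a smooth affine neighborhood $W=\Spec B$ of $q$ in $D$, small enough that the ideal of $D$ in $\cO_\Y(W)$ has a generator $u$ and the ideal of $q$ in $B$ has a generator $v$. Since $B$ is smooth over $k$ and $\cO_\Y(W)$ is $u$-adically complete, the surjection $\cO_\Y(W)\to B$ has a section. Hence $\cO_\Y(W)=B[[u]]$.

Over $W\setminus\{q\}$ the function $v$ is invertible, so the substitution
\[
u'=uv
\]
identifies $B[v^{-1}][[u']]$ with $B[v^{-1}][[u]]$. Use it to glue $\Spf B[[u']]$ to $\Y\setminus\{q\}$ along the open set $W\setminus\{q\}$. The result is a formal surface $\Y'$ with reduction $D$.

Blow up the point $q$ of $\Y'$, whose ideal is $(u',v)$. The strict transform of $W$ lies in the chart with coordinate $u=u'/v$, where it has equation $u=0$. Modulo $u^n$ the ring of this chart is $B[u]/(u^n)$. Its completion is thus $\Spf B[[u]]$, glued to $\Y\setminus\{q\}$ in the original way.
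\end{proof}

\subsection{Formal surfaces with regular graph}

\begin{lem}\label{lem:regular}
A formal surface $\Y$ with regular graph is the completion of a resolution of $(\A^2_k,0)$ along its exceptional curve.
\end{lem}

\begin{proof}
Let $D$ be the reduction of $\Y$. Its intersection matrix is that of a resolution, so by \ref{S1} there is an effective divisor $G$ with support $D$ whose ideal $I=\cO(-G)$ is ample on $G$. By Serre's theorems there is $N\ge1$ such that $I^n/I^{n+1}$ is globally generated and has vanishing $H^1$ for all $n\ge N$. Generating sections of $I^N/I^{N+1}$ therefore lift, order by order, to functions $t_1,\dots,t_m$ on $\Y$ that generate the ideal of definition $I^N$.

These functions make $\Y$ a proper adic formal scheme over the power series ring $P$ in $m$ variables over $k$, and the line bundle $I$ is ample on the closed fiber. By Grothendieck's algebraization theorem \cite[Th\'eor\`eme~5.4.5]{EGA}, such a formal scheme is the completion of a projective $P$-scheme $M$ along its closed fiber. All closed points of $M$ lie on $D$, so $M$ is regular of dimension two.

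By Castelnuovo's criterion, a smooth rational $(-1)$-curve in the closed fiber of such a scheme is the exceptional curve of a point blowup of another regular projective $P$-scheme (\cite[Theorem~27.1]{Lip69}, \cite[Section~0C2I]{Stacks}). We use it to undo the simple modifications that produce $\Gamma(D)$, one at a time, and then to contract the last curve. This leaves a regular projective $P$-scheme whose closed fiber is one point. That scheme is finite over $P$, so it is the spectrum of a complete regular local ring, which is $k[[x,y]]$ by Cohen's theorem. Thus $M$ is obtained from $\Spec k[[x,y]]$ by point blowups, and we transport these to $(\A^2_k,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
We first show that $\Gamma(C)$ is obtained from a regular graph by raising weights, a variant of \cite[Proposition~II.1.13]{Spi90}. Assume $(S,C)$ standard, write $S=S_N\to\dots\to S_0=\A^2_k$, and let $C_i$ be the image of $C$ in $S_i$. We prove the assertion for the connected curves $C_i$, $i\ge1$, by induction. The curve $C_1$ is the first exceptional curve, whose graph is regular.

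If the next center lies outside $C_i$, the graph does not change. Otherwise $C_{i+1}$ is either the preimage or the strict transform of $C_i$. In the first case the graph undergoes a simple modification, and simple modifications commute with raising weights. In the second case the center is not a node of $C_i$, since $\Gamma(C_i)$ is a tree and $C_{i+1}$ is connected; so a single weight goes up by one. This completes the induction.

By repeated use of Lemma~\ref{lem:lower}, $\widehat{Y/D}$ is therefore obtained from a formal surface with regular graph by blowing up points and completing along a connected curve. By Lemma~\ref{lem:regular} and \ref{S2}, these blowups can be performed on a resolution of $(\A^2_k,0)$. Hence $\widehat{Y/D}\cong\widehat{S'/C'}$ for a sandwiched pair $(S',C')$. Then $R\cong\cO(S',C')$, and Lemma~\ref{lem:pairs} applies.
\end{proof}

\subsection{The implication (v)\imp(i)}
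Let $(Y_0,D_0)$ be a good resolution whose graph $\Gamma$ is isomorphic to a subgraph $\Delta$ of a nontrivial modification $\Gamma'$ of $\Gamma$. Modifications preserve the first Betti number, so $\Gamma'$ and the connected graph $\Delta$ have the same one. Consequently every edge of $\Gamma'$ between two vertices of $\Delta$ belongs to $\Delta$.

Given a curve $D_n$ with simple normal crossings and graph $\Gamma$ on a smooth surface $Y_n$, realize the modification $\Gamma'$ by point blowups $\pi_n\colon Y_{n+1}\to Y_n$. The vertices of $\Delta$ define a curve $D_{n+1}\subset\pi_n^{-1}(D_n)$, again with graph $\Gamma$. The inclusion is strict because $\Gamma'$ has more vertices than $\Gamma$. Proposition~\ref{prop:tower} now yields a sandwiched pair with graph $\Gamma$, and Theorem~\ref{thm:graph} shows that $(X,0)$ is sandwiched. \qed

\medskip

We have proved (i)\imp(ii)\imp(iv)\imp(iii)\imp(i), as well as the equivalence of (i) with (v) and with (vi). This completes the proof of Theorem~\ref{main}.

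\begin{rmk}
The arguments of \S\ref{ssec:forward} and \S\ref{ssec:kato} do not use the $k$-linearity of the given isomorphisms of complete local rings. So (i) and (vi) imply (v) even when read with abstract ring isomorphisms, and Theorem~\ref{main} holds under that reading too.
\end{rmk}

\end{document}
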